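# Optimal nondestructive readout of Bose-Einstein condensates by sideband photon counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best precision with which a single-pass laser probe can measure the density spectrum along a stationary path in a planar Bose-Einstein condensate, for a prescribed backaction heating. The limit covers entangled, non-Gaussian and adaptively chosen probe states, and is attained exactly by two-mode squeezed light and sideband photon counting. With suitable squeezing, the added noise of the existing heterodyne scheme is replaced by zero for either sign of the frequency, at finite laser power and for any detection efficiency. For a phonon mode of occupation $n$ that the probe heats by $h$ quanta, the optimal variance per sample is $n(n+1)\{1+1/[(2n+1)h]\}$, whereas every heterodyne readout has variance at least $(n+1)^2$. As an application, we obtain the limit for measuring the analogue circular motion Unruh temperature. At low temperatures the required observation time grows as $e^{\nu/T_{\rm eff}}$ instead of $e^{2\nu/T_{\rm eff}}$.

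---

**Introduction—**Bose-Einstein condensates (BECs) allow quantum fields on curved spacetimes to be simulated in the laboratory [1,2]. A focused laser crossing a planar condensate can follow the density fluctuations along a moving spot without destroying the sample. It then plays the role of an accelerated particle detector [3,4].

The sensitivity of this technique was analysed by Gooding *et al.* [5], building on [6]. Their two-tone heterodyne readout returns the density spectrum at frequency $\nu$ plus an added noise $\mathcal N$, whose standard quantum limit is $\sqrt{3/2}+\operatorname{sgn}\nu$. Optimised two-mode squeezing lowers $\mathcal N$ towards $5/4$ for $\nu>0$, and to $(\sqrt{10}-2)/6\approx0.19$ for $\nu<0$. A subsequent proposal uses the same noise floor and leaves the analysis of the quantum Fisher information open [7].

For a *classical* random signal, the corresponding limit is known. Ng *et al.* showed that spectral photon counting attains it [8]. Extensions cover squeezed and entangled probes, loss, and finite observation times [9–12]. In these works the signal commutes with itself and does not respond to the probe. The condensate has neither property, and both effects matter for weakly occupied modes.

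In this Letter we solve the problem for the quantum field, backaction included. We show that the added noise can be cancelled exactly. We then prove a precision bound for all single-pass probes at fixed heating, and attain it at every occupation and every heating. As an application, we evaluate the gain for the circular motion Unruh effect.

**Phonon detectors—**We use the setting of [5], with $\hbar=k_B=1$. The phonon field along the laser spot, $\phi(t)$, is a free field in a stationary zero-mean Gaussian state. Its power spectral density is

$$S_{\phi\phi}[\nu]=\int dt\,e^{-i\nu t}\langle\phi(t)\phi(0)\rangle .\tag{1}$$

The probe has two tones $\omega_\pm$, oppositely detuned from an atomic resonance. Only the difference of their fluctuations, $Z=(\delta a_+-\delta a_-)/\sqrt2$, couples to the phonons:

$$H_{\rm int}(t)=-\mu\,[Z(t)+Z^\dagger(t)]\,\phi(t).\tag{2}$$

Here $\mu^2$ is proportional to the laser power, and we absorb the sign of $\mu$ into $Z$.

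As in [5,8], we take the long-time limit, in which distinct frequencies are independent. A narrow band of width $\delta\nu$, observed for a total time $\tau$, supplies $M=\tau\,\delta\nu/2\pi$ independent samples. From now on $\nu>0$ and $S_\pm:=S_{\phi\phi}[\pm\nu]$. Each sample is a Fourier amplitude $\phi$ with

$$\langle\phi^\dagger\phi\rangle=S_+,\qquad \langle\phi\phi^\dagger\rangle=S_-,\qquad[\phi,\phi^\dagger]=S_--S_+=:\kappa .\tag{3}$$

We assume $\kappa>0$; for $\kappa<0$ the two sidebands exchange roles. The mode $\phi/\sqrt\kappa$ has occupation $n=S_+/\kappa$.

Let $X$ and $Y$ be the anti-Stokes and Stokes components of $Z$, at offsets $+\nu$ and $-\nu$. The force on the condensate is $q=\mu(X+Y^\dagger)$, which commutes with $q^\dagger$. In Appendix A we solve the dynamics of (2) exactly. Marking outgoing operators with a tilde, we find

$$\tilde X=X+i\mu(\phi+\chi q),\qquad \tilde Y=Y+i\mu(\phi+\chi q)^\dagger,\qquad\tilde\phi=\phi+i\kappa q .\tag{4}$$

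The susceptibility $\chi$ of the condensate along the path is independent of its state and obeys $2\operatorname{Im}\chi=\kappa$. The transformation used in [5,6] is the case $\chi=i/2$.

By (4), the probe raises the occupation of the mode by

$$h=\kappa u,\qquad u:=\langle q^\dagger q\rangle .\tag{5}$$

We take this heating as the cost of the measurement.

**Detection scheme—**We remove the local oscillator and count the photons in each sideband, as in optomechanical phonon counting [13,14]. The common mode of the two tones stays in its vacuum. The total count at $\omega_++\nu$ and $\omega_-+\nu$ therefore equals $N_X=\tilde X^\dagger\tilde X$, and the total count at $\omega_\pm-\nu$ equals $N_Y=\tilde Y^\dagger\tilde Y$.

For the input we start from the squeezed state $|\lambda\rangle$ of [5,6], which is annihilated by

$$\hat X=X\cosh\lambda+Y^\dagger\sinh\lambda,\qquad\hat Y=Y\cosh\lambda+X^\dagger\sinh\lambda .\tag{6}$$

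It has $u=\mu^2e^{-2\lambda}$. If $\operatorname{Re}\chi\neq0$, we prepare $e^{-i(\operatorname{Re}\chi)q^\dagger q}|\lambda\rangle$ instead. This is again a two-mode squeezed vacuum with the same $u$, and it removes $\operatorname{Re}\chi$ from the output (Appendix A). Equation (4) becomes

$$\begin{aligned}\tilde X&=\left(\cosh\lambda-\tfrac12\kappa\mu^2e^{-\lambda}\right)\hat X-\left(\sinh\lambda+\tfrac12\kappa\mu^2e^{-\lambda}\right)\hat Y^\dagger+i\mu\phi,\\ \tilde Y&=\left(\cosh\lambda+\tfrac12\kappa\mu^2e^{-\lambda}\right)\hat Y-\left(\sinh\lambda-\tfrac12\kappa\mu^2e^{-\lambda}\right)\hat X^\dagger+i\mu\phi^\dagger .\end{aligned}\tag{7}$$

In parallel with the photocurrent spectrum of [5], we define the added noise by $\langle N_X\rangle=\mu^2(S_++\mathcal N_+)$ and $\langle N_Y\rangle=\mu^2(S_-+\mathcal N_-)$. Only the creation operators in (7) contribute, so

$$\mathcal N_\pm=\frac{1}{\mu^2}\left(\sinh\lambda\pm\tfrac12\kappa\mu^2e^{-\lambda}\right)^2 .\tag{8}$$

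This is a perfect square, and

$$\mathcal N_\pm=0\qquad\text{when}\qquad e^{2\lambda}=1\mp\kappa\mu^2 .\tag{9}$$

The upper sign needs $\kappa\mu^2<1$, which still allows any heating $h=\kappa\mu^2/(1-\kappa\mu^2)$. It also needs $\lambda<0$, opposite to the sign that helps in [5]. At the respective settings,

$$\tilde X=\sqrt{1-\kappa\mu^2}\,\hat X+i\mu\phi,\qquad\tilde Y=\sqrt{1+\kappa\mu^2}\,\hat Y+i\mu\phi^\dagger .\tag{10}$$

The first relation describes a beamsplitter between the phonon mode and an empty optical mode. The counter stays dark if $n=0$, and loss after the condensate cannot create a background.

The cancellation is an interference between injected photon pairs and the pairs generated by backaction. Related ideas are the use of squeezing to compensate ponderomotive effects [15], to suppress Stokes scattering in cavity cooling [16,17], and to null a receiver's output [10].

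**Noise minimisation—**A known background can always be subtracted, so the decisive quantity is the variance of the estimate. We now minimise it over all probes and receivers.

Consider any protocol in which each of the $M$ samples interacts once with the light, according to (4). The optical state is arbitrary and may be entangled across samples and with ancillas. Arbitrary operations, including measurement and feed-forward, may act on the light and ancillas between samples and at the end. The only constraint is that $\langle q^\dagger q\rangle$, averaged over the samples, is at most $u$.

For real $w$, define

$$S_w=wS_++(1-w)S_-,\qquad V(w)=S_+S_-+\frac{w^2S_++(1-w)^2S_-}{u}.\tag{11}$$

For $S_\pm>0$, the following statements hold. They are proved in Appendices B and C.

**(i) Uncalibrated response.** If $S_+$ and $S_-$ are independent unknowns, every locally unbiased estimator of $S_w$ has variance at least $V(w)/M$.

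**(ii) Calibrated response.** If $\chi$, and hence $\kappa$, is known, every locally unbiased estimator of $S_+$ or $S_-$ has variance at least $V(w_*)/M$, where $w_*=S_-/(S_++S_-)$.

**(iii) Attainment.** Sideband counting attains both bounds exactly, for every $M$. Writing $s=e^{-2\lambda}$, the settings are

$$s^2=(1-h)^2+4hw,\qquad\mu^2=u/s,\tag{12}$$

and the estimator is the sample mean of

$$\hat S_w=\frac{[(s+h)^2-1]\,N_X+[1-(s-h)^2]\,(N_Y+1)}{4hu}-\frac{(1-w)(1-h)}{u}.\tag{13}$$

This requires $s^2>0$, which holds for all $w>0$, and for $w=0$ unless $h=1$. In case (ii), one takes $w=w_*$ and subtracts $(1-w_*)\kappa$ to estimate $S_+$.

For $w=1$, Eqs. (12) and (13) reduce to the upper setting in (9) and the estimator $N_X/\mu^2$. For $w=0$ and $h<1$, they reduce to the lower setting and $N_Y/\mu^2$. The noise-free settings are thus optimal for measuring $S_\pm$ without calibration. They do need an approximate value of $\chi$, but an error $\delta\chi$ causes only the second-order bias $u|\delta\chi|^2$.

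In the model of [5] the response is known, and (ii) and (iii) give our main formula:

$$\boxed{\;\min\,M\operatorname{Var}\hat n=n(n+1)\left[1+\frac{1}{(2n+1)\,h}\right].\;}\tag{14}$$

The prefactor is the limit for an unrestricted, possibly destructive, measurement of a thermal mode [18]. The bracket is the exact price of limiting the heating to $h$.

By comparison, any heterodyne readout, with any phase-insensitive Gaussian input, obeys

$$M\operatorname{Var}\hat n\ \ge\ \left[n+1+\frac{\max(0,1-h)^2}{4h}\right]^2 .\tag{15}$$

This is the quantum limit on linear amplification [19,20], which we derive for the present setting in Appendix D. At $h=1$, the ratio of (15) to (14) is $1+1/(2n)$, which is unbounded as $n\to0$. At weak heating, (15) grows as $h^{-2}$ and (14) only as $h^{-1}$. Phase-sensitive Gaussian readouts also have a floor, namely $(n+\frac12)^2$.

For a classical signal, $S_+=S_-=S$, the bound becomes $V(w_*)=S^2+S/(2u)$, which is the limit of [8]. Inserting the symmetrised spectrum of the condensate into that formula overestimates (14) by the factor $(n+\frac12)^2/[n(n+1)]$. The classical result therefore cannot be carried over to the quantum regime in this way.

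Imperfections can be included in closed form. Let the squeezed light reach the condensate with efficiency $\eta_{\rm in}$, let the detection efficiency be $\eta$, and let there be $n_d$ Poissonian dark counts per sample. At the upper setting in (9), Appendix C gives

$$M\operatorname{Var}\hat S_+=\bar S^2+\frac{\bar S}{\eta\mu^2}+\frac{n_d}{\eta^2\mu^4},\qquad\bar S=S_++(1-\eta_{\rm in})\mu^2|\chi|^2 .\tag{16}$$

With detection loss alone, the variance still vanishes as $n\to0$. Input loss and dark counts restore a floor.

**Accelerated interaction paths—**Along an accelerated stationary path, the effective Unruh temperature is defined by $e^{\nu/T_{\rm eff}}=S_-/S_+$ [21]. Equivalently, $n=(e^{\nu/T_{\rm eff}}-1)^{-1}$.

With a calibrated response, the limit on $T_{\rm eff}$ follows from (14). Without calibration, we use $\kappa\,dn=(n+1)\,dS_+-n\,dS_-$ and apply (i) and (iii) with $w=n+1$. The two results combine into

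$$\min\,M\operatorname{Var}\!\left(\frac{\nu}{T_{\rm eff}}\right)=4\sinh^2\!\left(\frac{\nu}{2T_{\rm eff}}\right)\left\{1+\frac1h\left[\tanh\!\left(\frac{\nu}{2T_{\rm eff}}\right)\right]^{\pm1}\right\},\tag{17}$$

where the upper sign is the calibrated case. For heterodyne detection, (15) gives at least $(e^{\nu/T_{\rm eff}}-1)^2$. When $T_{\rm eff}\ll\nu$, the observation time for a given precision thus drops from order $e^{2\nu/T_{\rm eff}}$ to order $e^{\nu/T_{\rm eff}}$.

Small occupations are typical of circular motion. For speed $v$, in units of the sound speed, Eq. (4.10) of [21] gives $n\to(\gamma-1)/2$ at low frequencies in the vacuum, where $\gamma=(1-v^2)^{-1/2}$. For example, $n=0.02$ corresponds to $v\approx0.27$.

Table I compares the readouts at this occupation. We use the model $\chi=i/2$ of [5] and the heating $h\approx1.26$ produced at its lowest-noise setting, $\lambda\approx0.337$ and $\mu^2\approx2.48$.

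| Readout | $M\operatorname{Var}\hat n$ | Samples for signal-to-noise ratio 5 |
|---|---|---|
| Squeezed heterodyne [5], $\nu<0$ branch | 1.47 | $9.2\times10^4$ |
| Lower bound for any heterodyne readout, Eq. (15) | 1.04 | $6.5\times10^4$ |
| Counting with imperfections, Eq. (16) | 0.14 | $8.5\times10^3$ |
| Optimal counting, Eq. (14) | 0.036 | $2.2\times10^3$ |

*Table I. Precision at $n=0.02$ and $h\le1.27$. The first row is the periodogram variance $(S_-+\mathcal N)^2$. The third row uses $\mu^2=0.56$, $\eta_{\rm in}=0.9$, $\eta=0.5$ and $n_d=10^{-3}$. The other rows assume no loss.*

At equal heating, the optimal scheme is about 41 times faster than that of [5]. It needs $3.5$ dB of squeezing and $\mu^2\approx0.56$. The laser power, and with it the incoherent scattering rate, is lower by a factor of $4.4$. Any ambient thermal occupation contributes to $n$ and reduces the gain accordingly.

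**Discussion—**The noise floor of the heterodyne scheme comes from linear detection. Once the sidebands are counted, the remaining trade-off is between precision and heating, and it is given exactly by (11). No choice of optical state or receiver improves on it. Since the derivation uses only (2) and the Gaussian statistics of $\phi$, it also applies to other quantum fluids and to linear mechanical systems.

The result has a definite scope. It holds in the linearised theory and in the long-time limit. It does not cover cavities or feedback that let the same phonon mode interact with the light repeatedly. Statement (i) treats the response at each frequency as a free parameter. Equation (16) gives the performance of our scheme under loss, and we do not claim that it is optimal there.

The main experimental cost is spectral filtering. The sidebands lie at most a few kHz from the carrier tones, which must be rejected and whose leakage adds to $n_d$. Cancelling the noise across a broad band also requires frequency-dependent squeezing.

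---

# End Matter

## Appendix A: Exact input-output relation

In this Appendix we derive (4). Since $[Z(t),Z^\dagger(t')]=\delta(t-t')$, the force $q(t)=\mu[Z(t)+Z^\dagger(t)]$ commutes with itself at all times. The commutator of $\phi$ is a c-number. The Magnus series for (2) therefore stops at second order:

$$U=\exp\left[\frac i2\iint dt\,dt'\,q(t)\,G(t-t')\,q(t')\right]\exp\left[i\int dt\,q(t)\phi(t)\right],\tag{A1}$$

where $G(t)=i\Theta(t)[\phi(t),\phi(0)]$ is real. Define $\chi(\nu)=\int dt\,e^{i\nu t}G(t)$. The commutator is imaginary and odd in $t$, so

$$2\operatorname{Im}\chi=\int dt\,e^{i\nu t}\,[\phi(t),\phi(0)]=S_--S_+ .\tag{A2}$$

Now expand $Z(t)=\tau^{-1/2}\sum_{\nu>0}(Xe^{-i\nu t}+Ye^{i\nu t})$ and $\phi(t)=\tau^{-1/2}\sum_{\nu>0}(\phi\,e^{-i\nu t}+{\rm h.c.})$. In the long-time limit, (A1) factorises into one unitary for each frequency,

$$U=e^{i(\operatorname{Re}\chi)\,q^\dagger q}\,e^{iK},\qquad K=q\phi^\dagger+q^\dagger\phi .\tag{A3}$$

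The required commutators are $[X,K]=\mu\phi$, $[Y,K]=\mu\phi^\dagger$, $[\phi,K]=\kappa q$ and $[q,K]=0$. They give

$$e^{-iK}Xe^{iK}=X+i\mu\phi-\tfrac12\mu\kappa q,\qquad e^{-iK}Ye^{iK}=Y+i\mu\phi^\dagger+\tfrac12\mu\kappa q^\dagger,$$

and $e^{-iK}\phi\,e^{iK}=\phi+i\kappa q$. The first factor in (A3) adds $i\mu(\operatorname{Re}\chi)q$ to $X$ and $i\mu(\operatorname{Re}\chi)q^\dagger$ to $Y$. This proves (4).

That first factor commutes with $K$ and acts only on the light, so applying its inverse to the input cancels it. Its generator $q^\dagger q$ belongs to the $su(1,1)$ algebra of two-mode squeezing, so the modified input is still a two-mode squeezed vacuum. Setting $\chi=i\kappa/2$ in (4) and inverting (6) then gives (7).

## Appendix B: Precision bound for arbitrary probes

In this Appendix we prove statements (i) and (ii). We use two standard facts [22]:

- An estimator of $f(\theta)$ that is locally unbiased at $\theta=0$ has variance at least $\dot f^2/F$, where $F$ is the quantum Fisher information and a dot denotes $d/d\theta$ at $\theta=0$.
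- For any differentiable purification $\Psi_\theta$ of the measured state, $F\le4\|\dot\Psi\|^2$.

Optimising over purifications, and extending the result to adaptive protocols, follows the method of [23–25]. Our task is to find a purification that makes the bound tight.

Write

$$\phi=\sigma_-c+\sigma_+d^\dagger,\qquad\sigma_\pm=\sqrt{S_\pm},\tag{B1}$$

where $c$ and $d$ are bosonic modes in their vacuum $|00\rangle$. This reproduces (3), and hence the action of the Gaussian mode on the light. By (A3),

$$U^\dagger cU=c+i\sigma_-q,\qquad U^\dagger dU=d+i\sigma_+q^\dagger .\tag{B2}$$

Keep $\operatorname{Re}\chi$ fixed, and vary the spectra linearly in $\theta$ with

$$\dot S_+=S_+\left(S_-+\frac wu\right),\qquad\dot S_-=S_-\left(S_++\frac{1-w}{u}\right).\tag{B3}$$

Along this line $\dot S_w=V(w)$.

The modes $c$ and $d$ are discarded, so a $\theta$-dependent unitary acting on them leaves the optical state unchanged. We may therefore describe one interaction by the isometry

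$$W_\theta=e^{\theta x(c^\dagger d^\dagger-cd)}\,U_\theta\,|00\rangle,\qquad x=\tfrac12\sigma_+\sigma_-\big|_{\theta=0}.\tag{B4}$$

Because $q$ and $q^\dagger$ commute, Eqs. (A3), (B1) and (B2) give

$$U^\dagger\dot U|00\rangle=i\dot\sigma_-q\,|10\rangle+i\dot\sigma_+q^\dagger|01\rangle,$$

$$U^\dagger(c^\dagger d^\dagger-cd)U|00\rangle=|11\rangle-i\sigma_+q\,|10\rangle-i\sigma_-q^\dagger|01\rangle .$$

In the second line, the two terms proportional to $q^\dagger q|00\rangle$ have cancelled. From (B3),

$$\dot\sigma_+-x\sigma_-=\frac{w\sigma_+}{2u},\qquad\dot\sigma_--x\sigma_+=\frac{(1-w)\sigma_-}{2u}.$$

Hence

$$\dot W=\frac12U\left[\sigma_+\sigma_-|11\rangle+i\frac{(1-w)\sigma_-}{u}\,q\,|10\rangle+i\frac{w\sigma_+}{u}\,q^\dagger|01\rangle\right].\tag{B5}$$

The four Fock states $|00\rangle,|10\rangle,|01\rangle,|11\rangle$ are orthogonal. We thus obtain the operator identities

$$W^\dagger\dot W=0,\qquad4\dot W^\dagger\dot W=S_+S_-+\frac{w^2S_++(1-w)^2S_-}{u^2}\,q^\dagger q .\tag{B6}$$

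After purifying its input and dilating its measurements, a general protocol produces

$$\Psi_\theta=W^{(M)}_\theta C_{M-1}\cdots C_1W^{(1)}_\theta\,\psi .\tag{B7}$$

Here $\psi$ and the isometries $C_k$ are independent of $\theta$, and each $W^{(k)}$ brings in a fresh pair $(c,d)$.

The derivative $\dot\Psi$ exists in norm. To see this, note that at each spectral value of $q$ the difference quotient of $W_\theta$ is bounded by a constant times $1+|q|$. Since $\langle q^\dagger q\rangle$ is finite at every step, dominated convergence applies to each term of the telescoping sum for $\Psi_\theta-\Psi_0$.

The derivative has $M$ terms, the $k$th containing $\dot W^{(k)}$. In the inner product of terms $j<k$, the isometries after step $k$ cancel and leave the factor $W^{(k)\dagger}\dot W^{(k)}=0$. The terms are therefore orthogonal, and (B6) gives

$$F\le MS_+S_-+\frac{w^2S_++(1-w)^2S_-}{u^2}\sum_{k=1}^M\langle q_k^\dagger q_k\rangle\le MV(w).\tag{B8}$$

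The variance of a locally unbiased estimator of $S_w$ is then at least $V(w)^2/[MV(w)]=V(w)/M$. This proves (i).

For $w=w_*$, Eq. (B3) gives $\dot S_+=\dot S_-=V(w_*)$. Both $\kappa$ and $\operatorname{Re}\chi$ are then constant along the line, so the same argument applies when $\chi$ is known. This proves (ii).

## Appendix C: Attaining the bound

In this Appendix we prove statement (iii) and Eq. (16). Define

$$A=\hat X+i\sqrt u\,\phi,\qquad B=\hat Y+i\sqrt u\,\phi^\dagger ,\tag{C1}$$

so that $[B,B^\dagger]=1-h$. With $s=e^{-2\lambda}$ and $u=\mu^2s$, Eq. (7) reads

$$2\sqrt s\,\tilde X=\alpha_1A+\alpha_2B^\dagger,\qquad2\sqrt s\,\tilde Y^\dagger=\beta_1A+\beta_2B^\dagger,\tag{C2}$$

where

$$\alpha_1=s+1-h,\quad\alpha_2=s-1-h,\quad\beta_1=s-1+h,\quad\beta_2=s+1+h .$$

These coefficients satisfy $\alpha_1\beta_2-\alpha_2\beta_1=4s$. In the following combination the mixed terms $A^\dagger B^\dagger+BA$ cancel:

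$$\beta_1\beta_2\,\tilde X^\dagger\tilde X-\alpha_1\alpha_2\,\tilde Y\tilde Y^\dagger=\alpha_1\beta_1\,A^\dagger A-\alpha_2\beta_2\,BB^\dagger .\tag{C3}$$

At the setting (12),

$$\alpha_1\beta_1=s^2-(1-h)^2=4hw,\qquad-\alpha_2\beta_2=(1+h)^2-s^2=4h(1-w).$$

The measured quantity (13) is therefore

$$\hat S_w=\frac1u\left[wA^\dagger A+(1-w)B^\dagger B\right].\tag{C4}$$

The nonvanishing second moments are

$$\begin{aligned}\langle A^\dagger A\rangle&=uS_+,&\langle AA^\dagger\rangle&=1+uS_-,\\ \langle B^\dagger B\rangle&=uS_-,&\langle BB^\dagger\rangle&=1+uS_+,\\ \langle AB\rangle=\langle B^\dagger A^\dagger\rangle&=-uS_-,&\langle BA\rangle=\langle A^\dagger B^\dagger\rangle&=-uS_+ .\end{aligned}$$

Thus $\langle\hat S_w\rangle=S_w$. By Wick's theorem,

$$\operatorname{Var}(A^\dagger A)=uS_+(1+uS_-),\qquad\operatorname{Var}(B^\dagger B)=uS_-(1+uS_+),$$

and the covariance of the two operators is $u^2S_+S_-$ in either order. Substituting into (C4) gives $\operatorname{Var}\hat S_w=V(w)$. Averaging $M$ independent samples gives $V(w)/M$.

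It remains to check local unbiasedness when $\chi$ is unknown. Suppose that the true susceptibility differs by $\delta\chi$ from the value used in the settings. Define $A$ and $B$ by inverting (C2), with the coefficients unchanged. Equation (C4) still holds, because $\tilde X$ and $\tilde Y$ remain canonical. By (4), the only change in (C1) is

$$\phi\to\phi+\delta\chi\sqrt u\,(\hat X+\hat Y^\dagger).$$

This adds $u^2|\delta\chi|^2$ to both $\langle A^\dagger A\rangle$ and $\langle B^\dagger B\rangle$. The bias is therefore $u|\delta\chi|^2$, which has no first-order term. This completes the proof of (iii).

To derive (16), write $\tilde X=O+i\mu\phi$, with $O=(1+i\mu^2\chi)X+i\mu^2\chi Y^\dagger$. At the upper setting in (9), $O$ annihilates the prepared state. Input loss replaces $O$ by $\sqrt{\eta_{\rm in}}\,O+\sqrt{1-\eta_{\rm in}}\,O_v$, where $O_v$ is the same combination of vacuum modes and $\langle O_v^\dagger O_v\rangle=\mu^4|\chi|^2$.

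The detected mode is zero-mean, Gaussian and phase-insensitive, and hence thermal. Its mean count is $\bar N=\eta\mu^2\bar S$. Including dark counts, the count variance is $\bar N(1+\bar N)+n_d$. Dividing by $\eta^2\mu^4$ gives (16).

## Appendix D: Limit on linear readouts

In this Appendix we derive (15), taking $\chi$ as known, which can only help the readout.

A heterodyne readout with phase-insensitive Gaussian inputs records, for each sample, a circular complex Gaussian vector $\mathbf y=\mathbf a\,\phi+\boldsymbol\zeta$. Its components and their adjoints all commute, and $\boldsymbol\zeta$ is linear in the incoming optical and ancillary operators. The covariance has the form $\Sigma=\Sigma_0+S_+\mathbf a\mathbf a^\dagger$. The Fisher information for $S_+$ is therefore

$$(\mathbf a^\dagger\Sigma^{-1}\mathbf a)^2=\langle yy^\dagger\rangle^{-2},\qquad y:=\frac{\mathbf a^\dagger\Sigma^{-1}\mathbf y}{\mathbf a^\dagger\Sigma^{-1}\mathbf a}=\phi+\zeta .\tag{D1}$$

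Write $\langle\zeta\zeta^\dagger\rangle=\kappa z$ with $z\ge0$, so that $\langle yy^\dagger\rangle=\kappa(n+1+z)$. The condition $[y,y^\dagger]=0$ gives $\langle\zeta^\dagger\zeta\rangle=\kappa(z+1)$.

As an outgoing optical operator, $y$ also commutes with $\tilde\phi^\dagger=\phi^\dagger-i\kappa q^\dagger$. This gives $[\zeta,q^\dagger]=-i$. By the Cauchy-Schwarz inequality,

$$1\le|\langle\zeta q^\dagger\rangle|+|\langle q^\dagger\zeta\rangle|\le\sqrt h\left(\sqrt z+\sqrt{z+1}\right).\tag{D2}$$

For $h<1$ this implies $z\ge(1-h)^2/(4h)$. Together with (D1), it proves (15).

Finally, consider any nonadaptive Gaussian probe and Gaussian measurement, possibly phase-sensitive. The real record from all $M$ samples has a mean independent of $n$ and covariance

$$\Sigma=\Sigma_0+(n+\tfrac12)RR^T,$$

where $\Sigma_0\ge0$ and $R$ has $2M$ columns. The matrix $\Sigma^{-1}RR^T$ has at most $2M$ nonzero eigenvalues, each at most $(n+\frac12)^{-1}$. The Fisher information $\frac12\operatorname{tr}[(\Sigma^{-1}RR^T)^2]$ is thus at most $M/(n+\frac12)^2$, which gives the floor quoted below (15).
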